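\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Approximation of Flat Affine Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
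\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring, and let $G$ be a flat affine group scheme
over $R$, subject to no finiteness condition. Groups of this kind are
what Tannaka duality produces, and they are usually studied by
reduction to groups of finite type. Let us call $G$ {\it pro-algebraic}
if there is an isomorphism
$$ G \simeq \varprojlim G_i, $$
where $\{G_i\}$ is a cofiltered system of affine group schemes of
finite type over $R$, and {\it flatly pro-algebraic} if the $G_i$ can
be chosen flat. Nothing is required of the transition maps. The problem
is to decide whether every $G$ has such a presentation.

Over a field the answer is classical. Every coalgebra is the union of
its finite dimensional subcoalgebras, and it follows that every affine
group scheme is pro-algebraic (see \cite[3.3]{Waterhouse}).

Over a Dedekind ring, a finiteness theorem of Serre \cite[\S 1.5]{Serre}
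allows one to repeat the argument, and every $G$ is flatly
pro-algebraic. This fact underlies the structure theory developed in
\cite{DH} and \cite{DHS}.

Over other rings the argument breaks down, since a finitely generated
submodule of a flat module need not be projective. For groups which are
already of finite type, Thomason \cite[\S 2]{Thomason} and Gabber
\cite[VI$_{\mathrm B}$, \S 13]{SGA3} overcame this difficulty when $R$
is regular of dimension two. As far as we know, the general problem has
remained open, as has its counterpart for flat coalgebras (for the
finiteness problem for coalgebras over rings, see \cite{Hazewinkel}).
We will settle both problems for every Noetherian ring.

\begin{theorem}\label{main}
For a Noetherian ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item The ring $R$ is regular of dimension $\leq 2$.
\item Every flat affine group scheme over $R$ is the group of tensor
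automorphisms of the forgetful functor on its finitely generated
projective representations.
\item Every flat affine group scheme over $R$ is pro-algebraic.
\item Every flat $R$-coalgebra is a filtered colimit of coalgebras
which are finitely generated as $R$-modules.
\end{enumerate}
\end{theorem}

So there are flat affine group schemes which are not pro-algebraic over
$\Q[x,y,z]$, over $\Z/4\Z$, and over every singular affine curve. In
our examples the ring of functions is a polynomial ring on countably
many variables. If the approximating groups are to be flat, the answer
also depends on the characteristic:

\begin{theorem}\label{flatmain}
Let $R$ be a Noetherian ring. Every flat affine group scheme over $R$
is flatly pro-algebraic if and only if $R$ is regular of dimension
$\leq 2$ and every prime of height two has residue characteristic zero.
\end{theorem}

For instance, the result for Dedekind rings extends to $\Q[x,y]$, but
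not to $\Z[x]$ or $\mathbf{F}_p[x,y]$. The positive half of Theorem
\ref{flatmain} comes down to a question in the style of Hilbert's
fourteenth problem, which we can answer in all characteristics:

\begin{theorem}\label{fingen}
Let $R$ be a regular local ring of dimension two, with punctured
spectrum $U$. If $H$ is a smooth affine group scheme over $U$, then the
$R$-algebra $\Gamma(H,\calO_H)$ is finitely generated. Its spectrum is
the unique flat affine group scheme over $R$ which extends $H$.
\end{theorem}

This was known for reductive groups \cite[6.13]{CTS}, and for groups
which already extend to a smooth group scheme with connected fibers
over $R$ (Raynaud \cite[VII, \S 3]{Raynaud}, Louren\c{c}o
\cite[3.2.7]{Lourenco}). In general no smooth extension exists.

The implications out of $(1)$ in Theorem \ref{main} are short. They
combine Serre's lemma with the use of reflexive hulls, as in the work
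of Thomason and Gabber, and with the reconstruction argument of
Saavedra \cite{Saavedra}. The converse requires a new construction.
From a second syzygy which is not projective, we will build a free
coalgebra which contains copies of almost the whole of one of its own
tensor powers. A finite approximation to a certain element would force
a finite approximation to the same element in one of these copies, and
so on forever. For Theorem \ref{fingen}, we will use the cotangent
complex to control the local ring at the identity, and then translate.

\section{Notation}

Rings are commutative and have an identity. The letter $R$ always
denotes a Noetherian ring, and unmarked tensor products and duals are
taken over $R$. Hopf algebras are commutative. A {\it coalgebra} has a
coassociative comultiplication $\Delta$ and a counit $\epsilon$.

A {\it nonunital coalgebra} is an $R$-module $C$ with a coassociative
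map $\delta: C \rightarrow C \otimes C$. We write $\delta^{(N)}: C
\rightarrow C^{\otimes (N+1)}$ for the $N$th iterate, and call $C$ {\it
conilpotent} if each element is killed by some $\delta^{(N)}$. The
module $C^+ = R\one \oplus C$ is then a coalgebra, with
\begin{equation}\label{plus}
\Delta(\one) = \one \otimes \one, \qquad
\Delta(c) = c \otimes \one + \one \otimes c + \delta(c) \quad (c \in C).
\end{equation}
Conilpotence is not needed for this. We also use (\ref{plus}) before
$\delta$ is known to be coassociative; at any given element of $C$, the
coassociativity identities for $\delta$ and $\Delta$ are equivalent.

If $G$ is a flat affine group scheme over $R$, then $\Rep(G)$ denotes
the category of its representations on finitely generated projective
$R$-modules. For an $R$-algebra $A$, we let $G^{\otimes}(A)$ be the
group of $A$-linear tensor automorphisms of the functor $V \mapsto V
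\otimes A$ on $\Rep(G)$. Condition $(2)$ of Theorem \ref{main} means
that the natural map $G \rightarrow G^{\otimes}$ is an isomorphism.

\begin{remark}\label{extend}
Both kinds of pro-algebraicity are preserved by base change. In the
other direction, let $R'$ be a localization or a quotient of $R$, and
let $B' = R' \oplus J$ be a Hopf algebra over $R'$ with augmentation
ideal $J$. The positive tensor powers of $J$ over $R$ and over $R'$
agree. Hence $B = R \oplus J$ is a Hopf algebra over $R$, and $B
\otimes R' \simeq B'$. If $R'$ is a localization and $B'$ is flat over
$R'$, then $B$ is flat over $R$.
\end{remark}

\section{Regular Rings of Dimension Two}\label{dimtwo}

We begin by recalling Serre's lemma \cite[\S 1.5]{Serre}, which is
valid over any Noetherian ring.

\begin{lemma}\label{serre}
Every finite subset of a flat coalgebra $C$ lies in a finitely
generated submodule $V$ with $\Delta(V) \subseteq V \otimes C$. The
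same holds with $C \otimes V$ in place of $V \otimes C$.
\end{lemma}

\begin{proof}
Choose a finitely generated $M \subseteq C$ such that $\Delta$ carries
the subset into $M \otimes C$, and put $V = \Delta^{-1}(M \otimes C)$.
The counit shows that $V \subseteq M$. By flatness, $V \otimes C$ is
the inverse image of $M \otimes C \otimes C$ under $\Delta \otimes 1$.
It contains $\Delta(V)$ by coassociativity. The second assertion is
symmetric.
\end{proof}

In the next three lemmas, $R$ is a regular domain of dimension $\leq
2$. An open subset $U \subseteq \Spec R$ will be called {\it big} if
its complement is a finite set of primes of height two. A finitely
generated torsion-free $R$-module is locally free on some big open set.
The following fact is well known.

\begin{lemma}\label{hartogs}
Let $U$ be a big open set. Restriction to $U$ is an equivalence of
tensor categories from flat $R$-modules to flat quasi-coherent sheaves
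on $U$, with inverse $\Gamma(U,\bullet)$. Finitely generated projective
modules correspond to vector bundles.
\end{lemma}

\begin{proof}
Since $R$ has global dimension $\leq 2$, the kernel of a map between
flat modules is flat. If $\calF$ is flat on $U$, a finite affine cover
exhibits $\Gamma(U,\calF)$ as such a kernel. The restriction of this
module to $U$ is $\calF$. If $M$ is flat, the same description gives
$\Gamma(U,M) = \Gamma(U,\calO_U) \otimes M$, which is $M$ because $R$
is normal. Restriction is a tensor functor, so the first assertion
follows.

If $\calF$ is a vector bundle, extend its dual to a finitely generated
module $N$. Then $N^{\ast}$ is the kernel of a map between finitely
generated free modules. It is therefore finitely generated and
projective, and it restricts to $\calF$.
\end{proof}

If $D$ is a flat submodule of a flat coalgebra $C$, then $D \otimes D$
is a submodule of $C \otimes C$. We call $D$ a {\it subcoalgebra} if
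$\Delta(D) \subseteq D \otimes D$.

\begin{lemma}\label{subco}
Every flat $R$-coalgebra $C$ is the filtered union of its finitely
generated projective subcoalgebras.
\end{lemma}

\begin{proof}
It is enough to find such a subcoalgebra containing a given finitely
generated $V$ with $\Delta(V) \subseteq V \otimes C$. Let $N$ be the
image of the map
$$ V^{\ast} \otimes V \rightarrow C, \qquad
\varphi \otimes v \mapsto (\varphi \otimes 1)\Delta(v). $$
Taking $\varphi = \epsilon|_V$, we see that $V \subseteq N$. Choose a
big open set $U$ on which $V$ and $N$ are locally free. If $\{v_i\}$ is
a local basis of $V|_U$ and $\Delta(v_j) = \sum_i v_i \otimes c_{ij}$,
then the $c_{ij}$ generate $N$ locally, and $\Delta(c_{ij}) = \sum_k
c_{ik} \otimes c_{kj}$. So $\Delta$ carries $N|_U$ into $N|_U \otimes
N|_U$. By Lemma \ref{hartogs}, $D = \Gamma(U,N)$ is a finitely
generated projective submodule of $\Gamma(U,C) = C$, and $\Delta(D)
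\subseteq \Gamma(U, N \otimes N) = D \otimes D$.
\end{proof}

\begin{lemma}\label{tannaka}
For every flat affine group scheme $G = \Spec B$ over $R$, the map $G
\rightarrow G^{\otimes}$ is an isomorphism.
\end{lemma}

\begin{proof}
Each finitely generated projective subcoalgebra $D \subseteq B$ is a
right $B$-comodule, and so an object of $\Rep(G)$. Let $\eta \in
G^{\otimes}(A)$. By naturality and Lemma \ref{subco}, the maps
$(\epsilon \otimes 1)\eta_D: D \rightarrow A$ glue to a linear map $g:
B \rightarrow A$. If $\eta$ comes from a point of $G(A)$, then $g$ is
that point. This proves injectivity.

For any $D$ and any sufficiently large $D'$, the unit $R \rightarrow
D'$ and the multiplication $D \otimes D \rightarrow D'$ are morphisms
of $\Rep(G)$. They commute with $\eta$, and $\epsilon$ is a ring
homomorphism, so $g$ is a ring homomorphism. Thus $g \in G(A)$.

Finally, let $V \in \Rep(G)$. For large $D$, the coaction is a morphism
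$\sigma: V \rightarrow V_0 \otimes D$ of $\Rep(G)$, where $V_0$ is $V$
with the trivial action. Naturality for the maps $d \mapsto v \otimes
d$ shows that $\eta$ acts on $V_0 \otimes D$ by $1 \otimes \eta_D$.
After extending scalars to $A$, we obtain
$$ \eta_V = (1 \otimes \epsilon)\sigma\eta_V
= (1 \otimes \epsilon)(1 \otimes \eta_D)\sigma = (1 \otimes g)\sigma. $$
Hence $\eta$ is the image of $g$.
\end{proof}

The last lemma of this section needs no hypothesis on $R$.

\begin{lemma}\label{autpro}
For every flat affine group scheme $G$, the functor $G^{\otimes}$ is a
pro-algebraic affine group scheme.
\end{lemma}

\begin{proof}
Fix representatives for the isomorphism classes of $\Rep(G)$. Consider
pairs $(\Sigma,\Phi)$, where $\Sigma$ is a finite set of
representatives and $\Phi$ is a finite set of morphisms $V_1 \otimes
\cdots \otimes V_r \rightarrow V$, with $r \geq 0$ and $V_i, V \in
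\Sigma$. The points of $\prod_{V \in \Sigma} \GL(V)$ which commute with
the members of $\Phi$ form a closed subgroup scheme $G_{\Sigma,\Phi}$.
These pairs are filtered by inclusion. A point of $\varprojlim
G_{\Sigma,\Phi}$ is a family of automorphisms commuting with all such
morphisms, which is the same thing as a point of $G^{\otimes}$.
\end{proof}

\section{A Self-Similar Coalgebra}\label{construction}

In this section and the two which follow, we fix a maximal ideal $\m
\subseteq R$ such that $R_{\m}$ is either singular or of dimension
$\geq 3$. This hypothesis enters only through the next lemma.

\begin{lemma}\label{data}
There exist a finitely generated free module $F$, linear forms
$\alpha_1, \ldots, \alpha_m$ on $F$, a symmetric tensor $z \in F
\otimes F$, and an integer $n \geq 2$, with the following properties:
\begin{enumerate}
\item For each $j$, we have $(\alpha_j \otimes 1)z = (1 \otimes
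\alpha_j)z = 0$.
\item Let $F' = \{ x \in F : \alpha_j(x) \in \m^n \text{ for all } j
\}$. If $r \in R$ and $rz$ lies in the image of $F' \otimes F'
\rightarrow F \otimes F$, then $r \in \m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exact sequence
$$ P_3 \stackrel{d_3}{\rightarrow} P_2 \stackrel{d_2}{\rightarrow} P_1
\stackrel{d_1}{\rightarrow} P_0 \rightarrow R/\m \rightarrow 0 $$
with the $P_i$ finitely generated and free, and let $M = d_2(P_2)$. By
the theorem of Auslander, Buchsbaum and Serre, the residue field of
$R_{\m}$ has projective dimension $\geq 3$. So $M_{\m}$ is not
projective.

Put $F = P_2^{\ast} \oplus P_1$, and let the $\alpha_j$ be the
coordinates of
$$ \alpha = d_3^{\ast} \oplus d_1: F \rightarrow P_3^{\ast} \oplus P_0
\simeq R^m. $$
The kernel of $\alpha$ is $D = M^{\ast} \oplus M$, where $M^{\ast}$ is
embedded in $P_2^{\ast}$ by composition with $d_2$. Let $z_0 \in
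P_2^{\ast} \otimes P_1$ correspond to $d_2$, and let $z \in F \otimes
F$ be the sum of $z_0$ and its transpose in $P_1 \otimes P_2^{\ast}$.
Assertion $(1)$ follows from the equations $d_2 d_3 = 0$ and $d_1 d_2 =
0$.

Let $E$ be the image of $D \otimes D$ in $F \otimes F$. Suppose that $z
\in E_{\m}$. Projecting to $P_2^{\ast} \otimes P_1$, we could write
$z_0 = \sum \varphi_i \otimes y_i$ with $\varphi_i \in M^{\ast}_{\m}$
and $y_i \in M_{\m}$. This says that $y = \sum \varphi_i(y) y_i$ for
all $y \in M_{\m}$, which would make $M_{\m}$ projective. So $z \notin
E_{\m}$. By Krull's intersection theorem, there is an integer $h$ such
that
$$ z \notin (E + \m^h (F \otimes F))_{\m}. $$
By the Artin--Rees lemma, we may choose $n \geq 2$ with $\alpha(F) \cap
\m^n R^m \subseteq \m^h \alpha(F)$. Then $F' \subseteq D + \m^h F$, so
the image of $F' \otimes F'$ lies in $E + \m^h(F \otimes F)$. This
proves $(2)$.
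\end{proof}

Fix these data, together with a basis $x_1, \ldots, x_s$ of $F$. Let
$\calB$ be the set of formal expressions generated by the following two
rules:

\begin{itemize}
\item The symbols $u, x_1, \ldots, x_s$ belong to $\calB$. They have
{\it level} zero.
\item Let $1 \leq j \leq m$, and let $(b_1, \ldots, b_n)$ be a tuple of
elements of $\calB \sqcup \{\one\}$, different from $(\one, \ldots,
\one)$ and from $(u, \ldots, u)$. Then $[j; b_1, \ldots, b_n]$ belongs
to $\calB$. Its level is one more than the largest level of an entry
$b_i \neq \one$.
\end{itemize}

Let $C$ be the free $R$-module on the countable set $\calB$. Write
$$ (C^+)^{\otimes n} = R\one^{\otimes n} \oplus T, \qquad
T = Rv \oplus K, $$
where $v = u^{\otimes n}$ and $K$ is spanned by the remaining basis
vectors $b_1 \otimes \cdots \otimes b_n$. Let $\iota_j: K \rightarrow
C$ send such a vector to $[j; b_1, \ldots, b_n]$. By construction,
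\begin{equation}\label{decomp}
C = Ru \oplus F \oplus \iota_1(K) \oplus \cdots \oplus \iota_m(K).
\end{equation}

A linear map $\delta: C \rightarrow C \otimes C$ determines a map
$\Delta$ on $C^+$ by (\ref{plus}). Its $n$th tensor power is a
comultiplication $\Delta_T$ on $(C^+)^{\otimes n} = T^+$. This is again
of the form (\ref{plus}), for a unique map $\delta_T: T \rightarrow T
\otimes T$. The element $\delta_T(b_1 \otimes \cdots \otimes b_n)$
depends only on the values $\delta(b_i)$ for $b_i \neq \one$.

Let $C^{\circ}$ be the span of $\calB \setminus \{u\}$. We observe the
following:

\begin{itemize}
\item[$(\ast)$] If $\delta(b_i) \in C^{\circ} \otimes C^{\circ}$ for
each $b_i \neq \one$, then $\delta_T(b_1 \otimes \cdots \otimes b_n)
\in K \otimes K$. This includes the case $b_1 = \cdots = b_n = u$.
\end{itemize}

Indeed, a term of $\Delta_T(b_1 \otimes \cdots \otimes b_n)$ with first
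factor $v$ arises by selecting a term with first factor $u$ from each
$\Delta(b_i)$. The only such term is $u \otimes \one$, in $\Delta(u)$.
The result is the term $v \otimes \one^{\otimes n}$ of $\Delta_T(v)$,
which is not part of $\delta_T(v)$. The second factor is treated in the
same way.

We can now define $\delta$ by the formulas
\begin{align}
\delta(u) &= z, \label{du} \\
\delta(x) &= \sum_{j=1}^m \alpha_j(x)\,
(\iota_j \otimes \iota_j)\delta_T(v) \qquad (x \in F), \label{dx} \\
\delta(\iota_j t) &= (\iota_j \otimes \iota_j)\delta_T(t)
\qquad (t \in K). \label{dt}
\end{align}
These are to be read recursively. The right side of (\ref{dx}) depends
only on $\delta(u)$, and (\ref{dt}) expresses the value on a basis
vector in terms of values on basis vectors of smaller level. At each
stage, $(\ast)$ shows that the formula makes sense, and the value lies
in $C^{\circ} \otimes C^{\circ}$.

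\begin{lemma}\label{iscoalg}
The pair $(C,\delta)$ is a cocommutative, conilpotent, nonunital
coalgebra.
\end{lemma}

\begin{proof}
We first check coassociativity. By (\ref{dx}) and part $(1)$ of Lemma
\ref{data}, both $(\delta \otimes 1)z$ and $(1 \otimes \delta)z$
vanish. So the identity holds at $u$. If it holds for $\Delta$ at $b_1,
\ldots, b_n$, then it holds for $\Delta_T$ at $b_1 \otimes \cdots
\otimes b_n$, and hence for $\delta_T$. In particular, it holds at $v$.
Using (\ref{dx}) and (\ref{dt}), we get
$$ (\delta \otimes 1 - 1 \otimes \delta)\delta(x)
= \sum_j \alpha_j(x)\, \iota_j^{\otimes 3}
(\delta_T \otimes 1 - 1 \otimes \delta_T)\delta_T(v) = 0 $$
for $x \in F$. The other basis vectors are handled by (\ref{dt}) and
induction on the level. Since $z$ is symmetric, the same induction
proves cocommutativity.

If $\delta^{(N)}(b) = 0$, then each term of each iterate of $\Delta$ on
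$b$ has at most $N$ factors different from $\one$. Therefore, if
$\delta^{(N)}$ kills every $b_i \neq \one$, then $\delta_T^{(nN)}$
kills $b_1 \otimes \cdots \otimes b_n$. We have seen that
$\delta^{(2)}(u) = 0$. It follows that $\delta_T^{(2n)}(v) = 0$, and so
$\delta^{(2n)}(F) = 0$. Induction on the level now gives conilpotence.
\end{proof}

\section{The Proof that $C$ is Not Locally Finite}

A finitely generated coalgebra mapping to $C$ need not be flat, and the
map need not be injective. We will retain only the following property
of its image.

\begin{definition}
A submodule $L$ of a nonunital coalgebra $C$ is {\it stable} if
$\delta(L)$ is contained in the image of $L \otimes L \rightarrow C
\otimes C$.
\end{definition}

If $L$ is stable, then $\delta^{(N)}(L)$ lies in the image of
$L^{\otimes (N+1)}$ for every $N$. The image of a stable submodule
under a homomorphism of nonunital coalgebras is stable.

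Let $C$ be as in \S \ref{construction}, and let $\lambda: C^+
\rightarrow R$ be the linear form which extracts the coefficient of
$u$.

\begin{theorem}\label{notfinite}
If $L \subseteq C$ is a finitely generated stable submodule, then
$\lambda(L) \subseteq \m$. In particular, $u \notin L$.
\end{theorem}

\begin{proof}
For $1 \leq j \leq m$, define $\pi_j: C \rightarrow T$ on the summands
of (\ref{decomp}) by
$$ \pi_j(u) = 0, \qquad \pi_j(x) = \alpha_j(x) v, \qquad
\pi_j(\iota_j t) = t, \qquad \pi_j(\iota_{j'} t) = 0 \quad (j' \neq j). $$
We claim that $(\pi_j \otimes \pi_j)\delta = \delta_T \pi_j$. At $u$,
the left side is $(\alpha_j \otimes \alpha_j)(z)\, v \otimes v = 0$. At
$x \in F$, both sides are $\alpha_j(x)\delta_T(v)$. On the other
summands the claim follows from (\ref{dt}).

For $1 \leq i \leq n$, let $q_i: (C^+)^{\otimes n} \rightarrow C^+$
apply the counit to every factor but the $i$th. This is a homomorphism
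of coalgebras which carries $\one^{\otimes n}$ to $\one$ and $T$ into
$C$. We obtain endomorphisms
$$ \theta_{ij} = q_i \pi_j: C \rightarrow C $$
of the nonunital coalgebra $C$. Let $C_l$ be the span of the basis
vectors of level $\leq l$, with $C_{-1} = 0$. Since $n \geq 2$, we have
$q_i(v) = 0$, so $\theta_{ij}$ kills $C_0$. Moreover, $\theta_{ij}$
sends a basis vector $[j'; b_1, \ldots, b_n]$ either to $b_i$ or to
zero. Therefore
\begin{equation}\label{lower}
\theta_{ij}(C_l) \subseteq C_{l-1} \qquad (l \geq 0).
\end{equation}

Let $\pr: C \rightarrow F$ be the projection given by (\ref{decomp}).
We will need two identities, valid for all $c \in C$:
\begin{align}
\lambda(c)\, z &= (\pr \otimes \pr)\,\delta(c), \label{first} \\
\alpha_j(\pr c) &= (\lambda\theta_{1j} \otimes \cdots \otimes
\lambda\theta_{nj})\, \delta^{(n-1)}(c). \label{second}
\end{align}
The first is read off from (\ref{du}), (\ref{dx}) and (\ref{dt}). To
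prove the second, note that $\alpha_j(\pr c)$ is the coefficient of $v$
in $\pi_j(c)$, which is $\lambda^{\otimes n}(\pi_j c)$. By the counit
axiom, $(q_1 \otimes \cdots \otimes q_n)\Delta_T^{(n-1)}$ is the
identity of $(C^+)^{\otimes n}$. Hence
$$ \alpha_j(\pr c) = (\lambda q_1 \otimes \cdots \otimes \lambda q_n)\,
\Delta_T^{(n-1)}(\pi_j c). $$
Each $\lambda q_i$ kills $\one^{\otimes n}$, so we may replace
$\Delta_T^{(n-1)}$ by $\delta_T^{(n-1)}$ here. Since $\pi_j$ is a
homomorphism, this gives (\ref{second}).

We now show by induction on $l$ that $\lambda(L) \subseteq \m$ for
every stable submodule $L \subseteq C_l$. This is trivial for $l = -1$.
For $l \geq 0$, each $\theta_{ij}(L)$ is a stable submodule of
$C_{l-1}$ by (\ref{lower}). So $\lambda\theta_{ij}(L) \subseteq \m$.
Because $L$ is stable, (\ref{second}) yields $\alpha_j(\pr L) \subseteq
\m^n$ for all $j$. That is, $\pr L \subseteq F'$. If $c \in L$, then
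(\ref{first}) places $\lambda(c) z$ in the image of $F' \otimes F'$,
and part $(2)$ of Lemma \ref{data} gives $\lambda(c) \in \m$. Every
finitely generated submodule lies in some $C_l$, so the proof is
complete.
\end{proof}

\begin{corollary}\label{cocounter}
The free cocommutative coalgebra $C^+$ is not a filtered colimit of
coalgebras which are finitely generated as $R$-modules.
\end{corollary}

\begin{proof}
Otherwise, $u$ would lie in the image of a homomorphism $D \rightarrow
C^+$ with $D$ finitely generated. The projection $p: C^+ \rightarrow C$
satisfies $\delta p = (p \otimes p)\Delta$. So the image of $D$ in $C$
would be a finitely generated stable submodule containing $u$.
\end{proof}

\section{The Proof that $G_C$ is Not Pro-Algebraic}

We next turn $C$ into a group. For an $R$-algebra $A$, convolution
makes $\Hom_R(C,A)$ into an associative algebra without unit. Let
$G_C(A)$ be the set of $3 \times 3$ matrices over this algebra, with
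the associative law
$$ a \circ b = a + b + ab. $$
The zero matrix is an identity. Since $C$ is conilpotent, only finitely
many terms of $\sum_{N \geq 1} (-a)^N$ are nonzero on a given element
of $C$. This series is therefore defined, and is an inverse for $a$.

For $c \in C$, let $c_{ij}$ be the function $a \mapsto a_{ij}(c)$.
These functions identify $G_C$ with the spectrum of the polynomial ring
$B = \Sym(C^{\oplus 9})$. In particular, $G_C$ is a flat affine group
scheme. If $\delta(c) = \sum c' \otimes c''$, then the comultiplication
of $B$ is given by
\begin{equation}\label{law}
\Delta(c_{ij}) = c_{ij} \otimes 1 + 1 \otimes c_{ij}
+ \sum_{k=1}^3 \sum c'_{ik} \otimes c''_{kj}.
\end{equation}
The purpose of the matrices is to let us recover $\delta$ from
commutators.

\begin{theorem}\label{notpro}
The group $G_C$ has a nontrivial point with values in
$(R/\m)[t]/(t^2)$ which is killed by every homomorphism from $G_C$ to
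an affine group scheme of finite type over $R$. Consequently, $G_C$ is
not pro-algebraic, and admits no monomorphism to a pro-algebraic group.
\end{theorem}

\begin{proof}
Call a linear map $\rho$ on $B$ a {\it point derivation} if $\rho(fg) =
\epsilon(f)\rho(g) + \epsilon(g)\rho(f)$. Let $\rho_{ij}: B \rightarrow
C$ be the point derivation which sends $c_{ij}$ to $c$ and kills the
other eight copies of $C$. We claim that if $\{i,j,k\} = \{1,2,3\}$,
then
\begin{equation}\label{bracket}
\delta \rho_{ij} = (\rho_{ik} \otimes \rho_{kj})
(\Delta - \Delta^{\mathrm{op}}).
\end{equation}
Expanding $(\rho_{ik} \otimes \rho_{kj})\Delta(fg)$ gives the two terms
required of a point derivation, together with
$$ \rho_{ik}(f) \otimes \rho_{kj}(g) + \rho_{ik}(g) \otimes \rho_{kj}(f). $$
The opposite comultiplication produces the same extra terms. So both
sides of (\ref{bracket}) are point derivations, and we need only
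compare them on generators. By (\ref{law}), the map $(\rho_{ik} \otimes
\rho_{kj})\Delta$ sends $c_{ij}$ to $\delta(c)$ and kills the other
generators. The map $(\rho_{ik} \otimes \rho_{kj})\Delta^{\mathrm{op}}$
kills all generators, because $i \neq j$. This proves (\ref{bracket}).

Let $G_C \rightarrow H$ be a homomorphism with $H$ affine and of finite
type, and let $B' \subseteq B$ be the image of the ring of functions on
$H$. Put
$$ L = \sum_{i \neq j} \rho_{ij}(B') \subseteq C. $$
This module is generated by the values of the $\rho_{ij}$ on a finite
set of algebra generators of $B'$. Since $\Delta(B')$ lies in the image
of $B' \otimes B'$, equation (\ref{bracket}) shows that $L$ is stable.
By Theorem \ref{notfinite}, we have $\lambda\rho_{12}(B') \subseteq
\m$.

Now consider the point $B \rightarrow (R/\m)[t]/(t^2)$ given by $f
\mapsto \epsilon(f) + \lambda\rho_{12}(f)\, t$. It does not depend on
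$H$, and it is nontrivial because it sends $u_{12}$ to $t$. It agrees
with the counit on $B'$, so its image in $H$ is trivial.
\end{proof}

\section{Interlude}\label{interlude}

We now prepare for the proof of Theorem \ref{fingen}. In this section,
$R$ is a regular local ring of dimension two, with maximal ideal $\m$,
residue field $k$, and punctured spectrum $U$. We fix a flat affine
group scheme $G = \Spec B$ over $R$ such that $G_U$ is smooth over $U$,
of relative dimension $d$. Let $e \in G$ be the identity point of the
closed fiber $G_k$, and let $(O,\n)$ be the local ring of $G$ at $e$.

We will use the co-Lie complex $\ell_H$ of a flat group scheme $H$,
which is the derived pullback of the cotangent complex along the
identity section \cite[VII, 3.1]{Illusie}. Its formation commutes with
base change and with filtered colimits of Hopf algebras. A group scheme
$H$ of finite type over $k$ is a local complete intersection. Its
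co-Lie complex therefore has only two cohomology groups, $\omega_H$ in
degree $0$ and $\nu_H$ in degree $-1$, and
$$ \dim H = \dim_k \omega_H - \dim_k \nu_H. $$
If $H' \rightarrow H$ is a faithfully flat homomorphism of such groups,
with kernel $N$, then the transitivity triangle gives an exact sequence
\begin{equation}\label{six}
0 \rightarrow \nu_H \rightarrow \nu_{H'} \rightarrow \nu_N \rightarrow
\omega_H \rightarrow \omega_{H'} \rightarrow \omega_N \rightarrow 0.
\end{equation}

\begin{lemma}\label{fiber}
The local ring $O/\m O$ is Noetherian of dimension $d$.
\end{lemma}

\begin{proof}
Write $G_k = \varprojlim H_i$, where the $H_i$ are of finite type over
$k$ and the transition maps are faithfully flat \cite[3.3 and
14.1]{Waterhouse}. Put $\ell = \ell_G$. Then $\ell \otimes^L k = \colim
\ell_{H_i}$ has cohomology $\omega = \colim \omega_{H_i}$ in degree
$0$, cohomology $\nu = \colim \nu_{H_i}$ in degree $-1$, and no other.

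The module $\HH^2_{\m}(R)$ is a union of modules of finite length. It
follows that
$$ R\Gamma_{\m}(\ell) \simeq \ell \otimes^L \HH^2_{\m}(R)[-2] $$
has cohomology only in degrees $\geq 1$. On the other hand, $\ell|_U$
is a vector bundle of rank $d$, placed in degree zero. The triangle
$$ R\Gamma_{\m}(\ell) \rightarrow \ell \rightarrow R\Gamma(U, \ell|_U) $$
shows that $\ell$ is concentrated in degree zero, and is a submodule of
$\Gamma(U,\ell|_U)$. By Lemma \ref{hartogs}, it is a finitely generated
module of rank $d$. Computing $\ell \otimes^L k$ from a finite free
resolution, we find that $\omega$ and $\nu$ are finite dimensional, and
that $\dim_k \omega - \dim_k \nu = d$.

By (\ref{six}), the maps $\nu_{H_i} \rightarrow \nu$ are injective. For
large $i$ they are therefore bijective, while $\omega_{H_i} \rightarrow
\omega$ is surjective. For such $i$ we have $\dim H_i \geq d$, with
equality only if $\omega_{H_i} \rightarrow \omega$ is bijective.

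We claim that $\dim H_i \leq d$. Let $r = \dim H_i$, and choose
elements of $B$ defining a map $R[t_1, \ldots, t_r] \rightarrow B$
which is injective modulo $\m$. Both sides are flat, so the map is
injective modulo each power of $\m$. Since the source is
$\m$-adically separated, the map is injective. The generic fiber of $G$
is of finite type and has dimension $d$, so $r \leq d$.

Thus, for large $i$ and $j \geq i$, we have $\dim H_i = d$ and
$\omega_{H_i} \simeq \omega_{H_j}$. By (\ref{six}), the kernel $N$ of
$H_j \rightarrow H_i$ has $\omega_N = 0$, so this homomorphism is
\'etale. We have written $O/\m O$ as a filtered colimit of Noetherian
local rings of dimension $d$, along flat local maps under which each
maximal ideal generates the next. Such a colimit is Noetherian
\cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. It has dimension $d$, since
it is flat over each term and the closed fiber is a field.
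\end{proof}

\begin{lemma}\label{complete}
The ideal $\n$ is finitely generated. The completion $\widehat{O} =
\varprojlim O/\n^j$ is a complete Noetherian local ring with maximal
ideal $\n\widehat{O}$. It is flat over $R$, and has dimension $d+2$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{fiber}. It implies the
second, together with the equalities $\widehat{O}/\n^j\widehat{O} =
O/\n^j$ \cite[Tags 05GG, 05GH]{Stacks}. Hence
$\widehat{O}/\m^i\widehat{O}$ is the completion of $O/\m^i O$. The
latter ring is Noetherian, because it has a finitely generated
nilpotent ideal with Noetherian quotient. It is flat over $R/\m^i$, and
therefore so is its completion. The local criterion for flatness
\cite[22.3]{Matsumura} shows that $\widehat{O}$ is flat over $R$. Its
closed fiber has dimension $d$, so $\dim \widehat{O} = d+2$.
\end{proof}

\section{The Proof of Theorem \ref{fingen}}

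Let $H$ be as in Theorem \ref{fingen}, and put $B = \Gamma(H,\calO_H)$.
By Lemma \ref{hartogs}, $G = \Spec B$ is the unique flat affine group
scheme with $G_U = H$. We must show that $B$ is finitely generated.
This can be checked after a faithfully flat extension, so we may assume
that $R$ is complete, and hence excellent. We keep the notation of \S
\ref{interlude}.

Call a subalgebra $A \subseteq B$ {\it admissible} if it is finitely
generated, $A|_U = B|_U$, and $\Delta(A) \subseteq B \otimes A$. Every
finite subset of $B$ lies in an admissible subalgebra. To see this,
enlarge the subset until it generates $B$ over $U$, apply Lemma
\ref{serre}, and take the subalgebra generated by the resulting module.
If $A$ is admissible, then $G$ acts on $X = \Spec A$. The map $\pi: G
\rightarrow X$ is equivariant for left translation, and is an
isomorphism over $U$.

\begin{lemma}\label{flatatone}
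There is an admissible $A$ such that $X$ is flat over $R$ at $\pi(e)$.
\end{lemma}

\begin{proof}
By Lemma \ref{complete}, we can choose an admissible $A_0$ containing
generators of $\n$. This ring is reduced and $R$-torsion-free, and its
spectrum contains the regular scheme $G_U$ as a dense open set. Its
normalization $A_1$ is finite over $A_0$, is $R$-torsion-free, and
agrees with $A_0$ over $U$. So $A_1 \subseteq \Gamma(U,A_1) = B$.

Let $O_1$ be the local ring of $\Spec A_1$ at the image of $e$. It is
normal and excellent, so its completion $\widehat{O}_1$ is a domain
\cite[IV, 7.8.3]{EGA}. Its fraction field has transcendence degree $d$
over that of $R$, so $\dim O_1 \leq d+2$ \cite[15.5]{Matsumura}. The
map $\widehat{O}_1 \rightarrow \widehat{O}$ is surjective, since both
rings have residue field $k$ and the image contains generators of the
maximal ideal. The target has dimension $d+2$, so this map is an
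isomorphism. In particular, $O_1$ is flat over $R$.

Choose an admissible $A$ containing $A_1$, and let $O_2$ be its local
ring at $\pi(e)$. Since $A$ lies in the total ring of fractions of
$A_1$, the ring $O_2$ lies between $O_1$ and its fraction field. We
also have maps $O_1 \rightarrow O_2 \rightarrow \widehat{O} \simeq
\widehat{O}_1$ whose composite is the completion map. If $a/b \in O_2$
with $a, b \in O_1$, then $a \in b\widehat{O}_1 \cap O_1 = bO_1$. Thus
$O_2 = O_1$.
\end{proof}

Choose $A$ as in Lemma \ref{flatatone}, and let $W \subseteq X$ be the
set of points at which $X$ is flat over $R$. This set is open
\cite[24.3]{Matsumura}. It contains $X_U$ and $\pi(e)$, and therefore
the image of the whole identity section.

The projection $G \times X \rightarrow X$ is flat. So the set of points
at which $G \times X$ is flat over $R$ is exactly $G \times W$. This
set must be preserved by the automorphism $(g,x) \mapsto (g,gx)$ of $G
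\times X$. In other words, the action carries $G \times W$ into $W$.
Since $\pi(g) = g \cdot \pi(1)$, it follows that $\pi$ factors through
$W$.

The morphism $G \rightarrow W$ is affine. For each affine open $W'
\subseteq W$, the map
$$ \Gamma(W', \calO_W) \rightarrow \Gamma(\pi^{-1} W', \calO_G) $$
is a map of flat $R$-modules, and is an isomorphism over $U$. By Lemma
\ref{hartogs}, it is an isomorphism. Hence $G \simeq W$ is of finite
type over $R$, and Theorem \ref{fingen} is proved.

\begin{remark}
If $k$ has characteristic zero, then $G$ is smooth by Cartier's
theorem. This can fail in characteristic $p$. Over $R = k[[x,y]]$, the
equation $s^p = xa + yb$ defines a flat subgroup of $\mathbf{G}_a^3 =
\Spec R[s,a,b]$ which is smooth over $U$ and has nonreduced closed
fiber. Its restriction to $U$ has no smooth extension at all. Indeed,
such an extension would have a free conormal module $\omega$ along the
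identity, and the functions $s$, $a$, $b$ would extend to it by
normality. Over $U$, the relation $x\,da + y\,db = 0$ gives $\omega$ a
basis $ds, \tau$ with $da = y\tau$ and $db = -x\tau$, and this is a
basis over $R$ by Lemma \ref{hartogs}. On the closed fiber, $s$ would
then be a nilpotent function with nonzero differential.
\end{remark}

Smoothness of $H$ cannot be weakened to flatness and finite type. This
is the source of the condition on the characteristic in Theorem
\ref{flatmain}.

\begin{example}\label{charp}
Let $(R,\m)$ be a regular local ring of dimension two and residue
characteristic $p > 0$. If $p \neq 0$ in $R$, put $x = p$ and $E =
\mu_p$. Otherwise, choose a nonzero $x \in \m$ and let $E \subseteq
\mathbf{G}_a$ be defined by $w^p = xw$. In either case, $E = \Spec(R
\oplus I)$ is finite and flat, is \'etale over $R[1/x]$, and has
augmentation ideal $I$ with $I/I^2 \simeq R/xR$. Choose $y$ such that
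$(x,y)$ is $\m$-primary, and apply Remark \ref{extend} to
$E_{R[1/y]}$. We obtain a flat Hopf algebra
$$ B = R \oplus I[1/y]. $$

The group $G = \Spec B$ is of finite type over the punctured spectrum
$U$. Indeed, $B[1/y]$ is finite over $R[1/y]$. The ideal $I[1/x]$ is
generated by an idempotent, so $B[1/x]$ is the product of the finitely
generated algebras $R[1/x]$ and $I[1/xy]$. But $G$ is not of finite
type over $R$. Its conormal module along the identity is $(R/xR)[1/y]$,
which is nonzero and divisible by $y$, and so not finitely generated.

We claim that $G$ is not flatly pro-algebraic. Suppose that $B = \colim
B_i$, with each $B_i$ flat and finitely generated. Since $G_U$ is of
finite presentation over $U$, its identity map factors through $(\Spec
B_i)_U$ for some $i$ \cite[IV, 8.14.2]{EGA}. So $B_i|_U \rightarrow
B|_U$ has a section. By Lemma \ref{hartogs}, the map $B_i \rightarrow
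B$ has a section too. It is therefore surjective, which is impossible.
\end{example}

\section{The Proofs of Theorems \ref{main} and \ref{flatmain}}

It remains to assemble the pieces. A regular Noetherian ring is a
finite product of domains, and all of our conditions can be checked on
the factors. So whenever $R$ is regular, we may take it to be a domain
and use the results of \S \ref{dimtwo}.

\begin{proof}[Proof of Theorem \ref{main}]
Condition $(1)$ implies $(4)$ by Lemma \ref{subco}, and $(2)$ by Lemma
\ref{tannaka}. Condition $(2)$ implies $(3)$ by Lemma \ref{autpro}. If
$(1)$ fails, then $R$ has a maximal ideal as in \S \ref{construction}.
In that case $(3)$ fails by Theorem \ref{notpro}, and $(4)$ fails by
Corollary \ref{cocounter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatmain}]
Suppose that every flat affine group scheme over $R$ is flatly
pro-algebraic. Then $R$ is regular of dimension $\leq 2$, by Theorem
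\ref{main}. By Remark \ref{extend}, the hypothesis passes to the
localizations of $R$. Example \ref{charp} then excludes primes of
height two with positive residue characteristic.

Conversely, suppose that $R$ is a domain satisfying the stated
conditions, and let $B$ be a flat Hopf algebra with antipode $S$. It is
enough to show that every finite subset of $B$ lies in a flat, finitely
generated Hopf subalgebra. By Lemma \ref{subco}, the subset lies in a
finitely generated projective subcoalgebra $D$. Let $A \subseteq B$ be
the subalgebra generated by $D$ and $S(D)$.

Since $A$ is torsion-free, it is flat over $R$ at all primes of $R$ of
height $\leq 1$. The image in $\Spec R$ of the closed set where $\Spec
A$ is not flat is constructible, and consists of maximal ideals of
height two. It is therefore finite. Let $U$ be its complement. Then
$A|_U$ is a flat Hopf subalgebra of $B|_U$. By Lemma \ref{hartogs}, $A'
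= \Gamma(U,A)$ is a flat Hopf subalgebra of $B$ containing $A$.

Let $\m$ be a prime outside $U$. By hypothesis, $R_{\m}$ is a
$\Q$-algebra. Over its punctured spectrum, $\Spec A'$ is a flat group
scheme of finite type, and so is smooth by Cartier's theorem. Theorem
\ref{fingen} shows that $A'_{\m}$ is a finitely generated
$R_{\m}$-algebra. Choose finitely many elements of $A'$ which generate
$A'_{\m}$ for each of the finitely many such $\m$. Together with $A$,
they generate $A'$ at every prime of $R$. Hence $A'$ is finitely
generated.
\end{proof}

\begin{remark}
If we drop the flatness of $G$, then only the classical case survives:
every affine group scheme over $R$ is pro-algebraic if and only if $R$
is a finite product of fields. Indeed, any other Noetherian ring has a
maximal ideal with $\m \neq \m^2$. The ring $R/\m^2$ is then singular,
so it carries a group which is not pro-algebraic. By Remark
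\ref{extend}, this group is the base change of an affine group scheme
over $R$.
\end{remark}

\begin{remark}
If $R$ is regular of dimension $\geq 3$, the group $G_C$ becomes
pro-algebraic after localization at any prime of height $\leq 2$, and
after restriction to any regular closed subscheme of dimension $\leq
2$. Its failure to be pro-algebraic cannot be detected by either kind
of test.
\end{remark}

\end{document}
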